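\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H^2(H_0,\tau)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Holomorphic duality, a direct proof]{Branching laws and duality for holomorphic Discrete Series, a direct proof}
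\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric pair $(G,H)$ of holomorphic type, the Duality Theorem of {\O}rsted and Vargas describes the $H$-maps between holomorphic Discrete Series by means of the associated subgroup $H_0$. We prove all three versions of this theorem by writing down the inverse of the duality map. The only estimate needed follows from Cauchy's inequalities and Fubini's theorem. No result on branching laws is used, and admissibility of the restriction comes out as a corollary. We also show that a separation of variables formula stated together with the theorem fails in general, and we determine when it holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a unitary representation of a Lie group $G$ is restricted to a subgroup $H$, one asks which irreducible representations of $H$ appear, how often, and through which maps. The maps go in two directions:
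\begin{itemize}
\item a \emph{holographic operator} is a continuous $H$-map from a representation of $H$ into the given representation of $G$;
\item its adjoint is a \emph{symmetry breaking operator}.
\end{itemize}
For Discrete Series and a symmetric subgroup $H$, the duality principle of {\O}rsted and Vargas \cite{OV3}, \cite{OV4} turns these questions into questions about a compact group.

To state it we fix some notation. Let $G$ be a connected semisimple matrix group, $\theta$ a Cartan involution, $K=G^\theta$, and $\g=\fk+\p$ the Cartan decomposition. Given an involution $\iota$ of $G$ commuting with $\theta$, put
\[
H=(G^\iota)_0,\qquad H_0=(G^{\iota\theta})_0,\qquad L=K\cap H=K\cap H_0 .
\]
Throughout, $G/K$ is Hermitian and $H/L\to G/K$ is a holomorphic embedding. Let $V_\tau$ be a holomorphic Discrete Series for $G$ with lowest $K$-type $(\tau,W)$, and $V_\sigma$ one for $H$ with lowest $L$-type $(\sigma,Z)$. The Duality Theorem of \cite[Section 4]{OV4} gives explicit isomorphisms
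\begin{equation}\label{eq:duality}
\Hom_H(V_\sigma,V_\tau)\cong\Hom_L(Z,\cU(\h_0)W)\cong\Hom_L(Z,\bH),
\end{equation}
and identifies $\cU(\h_0)W$ with a sum of generalized Verma modules. Here $\bH$ is the space of square integrable holomorphic sections of $H_0\times_L W$.

The proof in \cite{OV4} starts from the theorem that $res_H(V_\tau)$ is a Hilbert sum of holomorphic Discrete Series with finite multiplicities. It then obtains surjectivity of the duality map by counting those multiplicities. We construct the operators instead. An $L$-map $\varphi$ from $Z$ to the polynomials in the variables normal to $H/L$ defines a symmetry breaking operator by
\[
(Sf)(h)=\varphi^\star\big(\pi(h^{-1})f\big),\qquad f\in V_\tau,\ h\in H,
\]
where $\pi$ is the action of $G$. The one point to check is that $S$ is bounded into $L^2$. This is Lemma~\ref{lem:estimate}, and the same lemma, applied to $H_0$, accounts for the last space in \eqref{eq:duality}.

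The paper runs as follows. Section~\ref{sec:model} describes the representations and proves the lemma. In Section~\ref{sec:duality} we prove the Duality Theorem (Theorem~\ref{thm:main}), deduce the branching law and an inversion formula, and compare with earlier work. Section~\ref{sec:sep} is not needed for the proof. It concerns the separation of variables formula of \cite[Theorems 4.10, 4.11]{OV4}, for which we give a counterexample and a corrected statement. The duality for non-holomorphic Discrete Series, which \cite{OV4} quotes from \cite{OV3}, is not treated here.

\subsection{Notation}
Inner products are linear in the first variable. They are written $(\cdot,\cdot)$ on $W$ and $Z$, and $\langle\cdot,\cdot\rangle$ on function spaces. The adjoint of $A$ is $A^\star$, and $\Cl$ denotes closure. Elements of $\Hom_H$ are continuous. On any group, $\pi$ denotes left translation and its differential, and $R_X$ is the right derivative, extended complex linearly in $X$. Enveloping algebras are complex, and $X\mapsto\bar X$ is the conjugation of $\g_{\mathbb C}$ with respect to $\g$. Statements of \cite{OV4} are quoted from the arXiv text.

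\section{Holomorphic Discrete Series, restriction of matrix coefficients}\label{sec:model}

\subsection{Group model and bounded domain model}\label{sub:model}
The complex structure of $G/K$ is given by an element $\zeta$ in the center of $\fk$, with $\ad\zeta=\pm i$ on $\p^\pm$. By hypothesis $\ad\zeta$ preserves $\p\cap\h$, hence also its orthogonal complement $\p\cap\h_0$. So $\ad\zeta$ commutes with $\iota$, which means that $\zeta\in\fl$. In particular $\p^\pm=\p_\h^\pm\oplus\p_{\h_0}^\pm$.

The space $V_\tau$ consists of the smooth square integrable functions $f:G\to W$ such that
\[
f(xk)=\tau(k)^{-1}f(x)\quad(k\in K),\qquad R_Yf=0\quad(Y\in\p^-).
\]
The same definition gives $V_\sigma$ from $(H,\sigma)$, and $\bH$ from $(H_0,\tau|_L)$. We assume $V_\tau$ and $V_\sigma$ are nonzero.

We use Harish-Chandra's standard description of these Hilbert spaces; see \cite[Chapter XII]{Neeb}, \cite{JV}, \cite{Kor}. The space $G/K$ is a bounded circled domain $\cD\subset\p^+$, with base point $0$. There is a smooth function $c_\tau:G\to GL(W)$, with $c_\tau(e)=I$, such that
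\[
f^c(x\cdot0)=c_\tau(x)f(x)
\]
identifies the solutions $f$ of the two equations above with the holomorphic functions $f^c:\cD\to W$. In these coordinates
\begin{equation}\label{eq:action}
(\pi(k)f)^c(v)=\tau(k)f^c(\Ad(k)^{-1}v),\qquad (\pi(X)f)^c=-\partial_Xf^c
\end{equation}
for $k\in K$ and $X\in\p^+$. The same holds for $H$ and $H_0$, with the domains $\cD\cap\p_\h^+$ and $\cD\cap\p_{\h_0}^+$. The map $r_0f=f|_{H_0}$ becomes the restriction of $f^c$ to $\cD\cap\p_{\h_0}^+$. We call $f$ constant, polynomial or homogeneous when $f^c$ is.

We recall the familiar consequences of \eqref{eq:action}. Up to a scalar, $\exp(t\zeta)$ acts by the rotation $f^c(v)\mapsto f^c(e^{-it}v)$. So the eigenvectors of $\zeta$ are the homogeneous polynomials, and the Taylor series of $f\in V_\tau$, being its Fourier series for this rotation, is an orthogonal expansion in $V_\tau$. Some $f\in V_\tau$ has $f(e)\ne0$, so $V_\tau$ contains the constants, which we identify with $W$. As $\cD$ is bounded, $V_\tau$ then contains the space $\cP^n$ of all homogeneous polynomials of degree $n$. This is a finite dimensional eigenspace of $\zeta$, so it consists of smooth vectors, and $\pi(\p^\pm)\cP^n\subset\cP^{n\mp1}$.

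By Schur's lemma we can scale Haar measure so that $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ agree on $W$. Then $\langle f,w\rangle=(f(e),w)$, and hence
\begin{equation}\label{eq:repro}
(f(x),w)=\langle f,\pi(x)w\rangle,\qquad f\in V_\tau,\ w\in W,\ x\in G .
\end{equation}
All of this applies to $Z\subset V_\sigma$ as well.

\subsection{An estimate along closed subgroups}

\begin{lem}\label{lem:estimate}
Let $M$ be a closed subgroup of $G$, with left Haar measure $dm$, and let $p\in V_\tau$ be a polynomial. There is a constant $C$ such that
\[
\int_M|\langle f,\pi(m)p\rangle|^2\,dm\le C\|f\|^2\qquad\text{for all } f\in V_\tau .
\]
\end{lem}

\begin{proof}
Let $B\subset G$ be the preimage of a closed ball in $\cD$ centered at $0$; it is compact. Since different degrees are orthogonal, $\langle f,p\rangle$ is a fixed linear combination of finitely many Taylor coefficients of $f^c$ at $0$. Cauchy's inequalities therefore give $|\langle f,p\rangle|^2\le C_1\int_B|f(x)|^2dx$. Replace $f$ by $\pi(m^{-1})f$ and integrate:
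\[
\int_M|\langle f,\pi(m)p\rangle|^2dm\le C_1\int_G|f(x)|^2\,\mathrm{vol}_M\{m\in M: x\in mB\}\,dx .
\]
If the set in braces contains a point $m_0$, it lies in $m_0(M\cap BB^{-1})$. Its volume is thus at most that of the compact set $M\cap BB^{-1}$.
\end{proof}

The overlap argument is the classical one for the convergence of Poincar\'e series, with $M$ in place of a discrete group. For reductive subgroups, the $L^2$-continuity of restriction and of normal derivatives is due to {\O}rsted and Vargas \cite{OV}, who treat all Discrete Series.

\section{Holomorphic embedding, proof of the Duality Theorem}\label{sec:duality}

The statement involves two graded $L$-submodules of $V_\tau$. The first is
\[
\cL=\{p\ \text{polynomial}:\ \pi(X)p=0\ \text{for all }X\in\p_\h^+\}.
\]
By \eqref{eq:action}, $\cL=\cP(\p_{\h_0}^+,W)$, the space of polynomials that depend only on the $\p_{\h_0}^+$-variable.

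The second is $\cU(\h_0)W$. Let $Q$ be the orthogonal projector onto its closure. Write $W=Z_1\oplus\dots\oplus Z_r$ with each $Z_j$ irreducible under $L$, and put $N_j=\cU(\h_0)\otimes_{\cU(\fl+\p_{\h_0}^+)}Z_j$. Since $\p^+$ kills $W$, the action gives a surjective $(\h_0,L)$-map
\[
\mu:\ \textstyle\bigoplus_jN_j=S(\p_{\h_0}^-)\otimes W\longrightarrow\cU(\h_0)W .
\]

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[a)] The map $T\mapsto T|_Z$ is a bijection from $\Hom_H(V_\sigma,V_\tau)$ onto $\Hom_L(Z,\cL)$.
\item[b)] The map $r_0$ is continuous from $V_\tau$ into $\bH$, and it carries $\cL$ bijectively onto the $L$-finite vectors of $\bH$.
\item[c)] The kernel of $r_0$ is $(\cU(\h_0)W)^\perp$. Both $\mu$ and $Q:\cL\to\cU(\h_0)W$ are degree preserving $L$-isomorphisms.
\end{enumerate}
Consequently, the following maps are linear isomorphisms on $\Hom_H(V_\sigma,V_\tau)$:
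\begin{align*}
T&\mapsto QT|_Z&&\text{onto }\Hom_L(Z,\cU(\h_0)W),\\
T&\mapsto \mu^{-1}QT|_Z&&\text{onto }\textstyle\bigoplus_j\Hom_L(Z,N_j),\\
T&\mapsto r_0T|_Z&&\text{onto }\Hom_L(Z,\bH).
\end{align*}
\end{thm}

\begin{proof}
a) Let $T\in\Hom_H(V_\sigma,V_\tau)$ and $z\in Z$. The vector $z$ is an eigenvector of $\zeta$ killed by $\p_\h^+$, hence so is $Tz$. Thus $\varphi=T|_Z$ takes values in $\cL$. By \eqref{eq:repro} for $H$, the operator $S=T^\star$ satisfies
\begin{equation}\label{eq:S}
((Sf)(h),z)=\langle f,\pi(h)\varphi z\rangle,\qquad f\in V_\tau,\ h\in H,\ z\in Z .
\end{equation}
So $\varphi$ determines $T$.

Conversely, let $\varphi\in\Hom_L(Z,\cL)$ and define $Sf:H\to Z$ by \eqref{eq:S}. The function $Sf$ is smooth, $(Sf)(hl)=\sigma(l)^{-1}(Sf)(h)$ for $l\in L$, and $S$ commutes with left translations by $H$. For $Y\in\p_\h^-$ we have $\bar Y\in\p_\h^+$, so
\[
((R_YSf)(h),z)=\langle f,\pi(h)\pi(\bar Y)\varphi z\rangle=0 .
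\]
Lemma~\ref{lem:estimate}, with $M=H$ and $p=\varphi z$, now shows that $S$ is a bounded $H$-map from $V_\tau$ into $V_\sigma$. Its adjoint restricts to $\varphi$, because
\[
\langle f,S^\star z\rangle=\langle Sf,z\rangle=((Sf)(e),z)=\langle f,\varphi z\rangle .
\]

b) Continuity is \eqref{eq:repro} together with Lemma~\ref{lem:estimate} for $M=H_0$ and $p=w$. In coordinates, $r_0$ is the identity on $\cL=\cP(\p_{\h_0}^+,W)$. Every $L$-finite vector of $\bH$ is a finite sum of eigenvectors of $\zeta$, hence a polynomial on $\p_{\h_0}^+$, and so lies in $r_0(\cL)$.

c) For $X\in\p^+$, the adjoint of $\pi(\bar X)$ on polynomials is $-\pi(X)=\partial_X$. Hence, for $X_1,\dots,X_n\in\p_{\h_0}^+$ and $w\in W$,
\[
\langle f,\pi(\bar X_1)\cdots\pi(\bar X_n)w\rangle=\big((\partial_{X_1}\cdots\partial_{X_n}f^c)(0),w\big).
\]
This holds for every $f\in V_\tau$, since both sides depend only on the term of degree $n$ of $f$. It says that $f\perp\cU(\h_0)W$ exactly when $r_0f=0$. Thus $r_0Q=r_0$, and by b), $Q$ is injective on $\cL$. As $\cU(\h_0)W$ is graded, we obtain in each degree
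\[
\cL\cap\cP^n\ \overset{Q}{\hookrightarrow}\ \cU(\h_0)W\cap\cP^n\ \overset{\mu}{\twoheadleftarrow}\ S^n(\p_{\h_0}^-)\otimes W .
\]
The two ends have the same finite dimension, so both maps are bijective.
\end{proof}

\subsection{The branching law}
In \cite{OV4} the space $\cL$ appears as $\cL_{W,H}^c$, the span of the lowest $L$-types of the irreducible $H$-factors of $V_\tau$. We recover this description, together with admissibility. Here we use for the first time the standard fact that a nonzero $V_\sigma$ is irreducible.

\begin{cor}\label{cor:branching}
The representation $res_H(V_\tau)$ is a Hilbert sum of holomorphic Discrete Series, in which $V_\sigma$ has the finite multiplicity $\dim\Hom_L(Z,\cL)$. The lowest $L$-types of the summands span $\cL$.
\end{cor}

\begin{proof}
Let $(\sigma,Z)$ be any irreducible $L$-submodule of $\cL$, and $\varphi$ the inclusion. The construction of $S:V_\tau\to V_\sigma$ from \eqref{eq:S} did not use $V_\sigma\neq0$, and $(Sz)(e)=z$. So $V_\sigma\ne0$, and by a) the subspaces $T(Z)$, for all $\sigma$ and $T$, span $\cL$.

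Let $E$ be the orthogonal complement of all the subspaces $T(V_\sigma)$. It is closed and $H$-invariant, so it contains the homogeneous terms of its elements. If $E\neq0$, a nonzero homogeneous element of $E$ of least degree is killed by $\p_\h^+$. It then lies in $\cL\subset E^\perp$, which is absurd. The multiplicities are given by a). They are finite because the eigenvalue of $\zeta$ confines $Z$ to one degree.
\end{proof}

\subsection{Kernels and the inversion formula}
From \eqref{eq:repro} and \eqref{eq:S} we get
\[
(Tg)(x)=\int_HK_T(h,x)g(h)\,dh,\qquad K_T(h,x)z=(Tz)(h^{-1}x).
\]
So $T|_Z$ is the map $z\mapsto K_T(e,\cdot)z$ used in \cite{OV4}. The map $D:\cL\to\cU(\h_0)W$ used there is $\mu$ composed with the identification of $\cL$ with $S(\p_{\h_0}^-)\otimes W$ by the Killing form. By c) it is an $L$-isomorphism, so $T\mapsto DT|_Z$ is bijective too. The same is true of $T\mapsto r_0DT|_Z$, since by b) and c) $r_0$ carries $\cU(\h_0)W$ bijectively onto the $L$-finite vectors of $\bH$. Thus we have proved Theorems 4.1, 4.3, 4.4, 4.6 and Propositions 4.2, 4.5 of \cite{OV4}.

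The inverse map is explicit. Let $P_2$ be the projection of $\p^+$ onto $\p_{\h_0}^+$ along $\p_\h^+$. If $\Phi=r_0T|_Z$, then $(Tz)^c=\Phi(z)^c\circ P_2$, and therefore
\begin{equation}\label{eq:inverse}
K_T(h,x)z=c_\tau(h^{-1}x)^{-1}\,\Phi(z)^c\big(P_2(h^{-1}x\cdot0)\big).
\end{equation}
This is Nakahama's kernel \cite[Proposition 3.3]{Na}, written on the group.

\subsection{Comments on earlier proofs}
Corollary~\ref{cor:branching} goes back to Martens \cite{Ma} and to Jakobsen and Vergne \cite{JV}, who expand in the directions normal to $H/L$. For symmetric pairs see Kobayashi \cite[Lemma 8.8]{Kob}. That the $\p_\h^+$-null vectors are the polynomials in the normal variables is well known. In \cite{OV4}, and more recently in \cite[Section 2]{OV5} and \cite[Section 2]{Na2}, this observation is applied to a decomposition of $res_H(V_\tau)$ that is already known to exist.

Formula \eqref{eq:S} is the usual map of Frobenius reciprocity, and in kernel form it occurs in \cite{Na} and \cite{OV2}. Its algebraic counterpart is the correspondence of Kobayashi and Pevzner \cite{KP1} between differential symmetry breaking operators and maps of generalized Verma modules. That those operators preserve the Hilbert spaces is a further result, \cite[Theorem 5.13]{KP1}.

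What we add is that Lemma~\ref{lem:estimate} allows \eqref{eq:S} to serve as a definition. This removes from the proof the admissibility theorem, the identification of the $H$-factors, the determination of a Discrete Series by its lowest $L$-type, and any passage from Harish-Chandra modules to unitary representations. The proof in \cite{OV4} also quotes the continuity of $r_0$ from \cite{OV}, its kernel from \cite{OV3}, and the Verma module structure of $V_\tau$. What is needed of these three facts is proved in b) and c).

\section{On the separation of variables formula}\label{sec:sep}

Theorem 4.11 of \cite{OV4}, whose kernel form is Theorem 4.10 there, asserts that for every $T\in\Hom_H(V_\sigma,V_\tau)$ there is $\Phi\in\Hom_L(Z,\bH)$ with
\begin{equation}\label{eq:sep}
(Tg)(x_1x_2k)=\tau(k)^{-1}\,\Phi\big(g(x_1)\big)(x_2)
\end{equation}
for all $g\in V_\sigma$, $x_1\in\exp(\h\cap\p)$, $x_2\in\exp(\h_0\cap\p)$ and $k\in K$. Unlike \eqref{eq:inverse}, this formula needs an extra hypothesis.

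\begin{prop}\label{prop:sep}
\leavevmode
\begin{enumerate}
\item[a)] An operator $T\in\Hom_H(V_\sigma,V_\tau)$ has the form \eqref{eq:sep} if and only if $r_0Tg=0$ whenever $g(e)=0$.
\item[b)] All holographic operators into $V_\tau$, for all $\sigma$, have the form \eqref{eq:sep} if and only if $\cL=\cU(\h_0)W$.
\end{enumerate}
\end{prop}

\begin{proof}
a) For $x_1=e$ and $k\in L$, \eqref{eq:sep} reads $r_0Tg=\Phi(g(e))$, so the condition is necessary. If it holds, apply it to $g$ minus the constant $g(e)$. This gives $r_0Tg=\Phi(g(e))$ with $\Phi=r_0T|_Z$. Replacing $g$ by $\pi(x_1^{-1})g$ yields \eqref{eq:sep}.

b) We have $\{g:g(e)=0\}=Z^\perp$ and $\Ker r_0=(\cU(\h_0)W)^\perp$. So the condition in a) says that $T^\star(\cU(\h_0)W)\subset Z$. By Corollary~\ref{cor:branching} and Schur's lemma, the vectors $u$ with $T^\star u\in Z$ for all $\sigma$ and $T$ form the space $\Cl(\cL)$. Hence the condition holds for all $T$ exactly when $\cU(\h_0)W\cap\cP^n\subset\cL\cap\cP^n$ for all $n$. By Theorem~\ref{thm:main} c) these two spaces have the same dimension.
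\end{proof}

The equality $\cL=\cU(\h_0)W$ is also the condition, found in \cite[Section 6]{OV3}, for all symmetry breaking operators to be normal derivatives. For scalar $\tau$, the pairs that satisfy it are listed in \cite[Section 3.1]{OV3}; see also \cite{OV5}.

\begin{examp}
Let $G=SU(1,1)\times SU(1,1)$ and let $H$ be the diagonal. Then $\cD$ is the bidisc, $H/L$ consists of the points $(t,t)$, and $H_0/L$ of the points $(t,-t)$. For an integer $\lambda\ge2$ let $V_\lambda$ be the holomorphic Discrete Series of $SU(1,1)$ of weight $\lambda$. A suitable generator $Y$ of $\p^-$ acts on it by $t^2\partial_t+\lambda t$.

Take $V_\tau=V_\lambda\otimes V_\lambda$ and $V_\sigma=V_{2\lambda}$. By Theorem~\ref{thm:main} there is a holographic operator $T$ with $T1=1$. For $g=\pi(Y)^21$ we find
\[
g^c(t)=2\lambda(2\lambda+1)t^2,\qquad
(Tg)^c(t_1,t_2)=\lambda(\lambda+1)(t_1^2+t_2^2)+2\lambda^2t_1t_2 .
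\]
Thus $g(e)=0$, while $(Tg)^c(t,-t)=2\lambda t^2\neq0$. By Proposition~\ref{prop:sep} a), $T$ is not of the form \eqref{eq:sep}. This agrees with the formula of Kobayashi and Pevzner \cite{KP2}, in which the holographic operator integrates $g$ over the segment joining the two variables. The step that fails in \cite{OV4} is the assertion that the right side of \eqref{eq:sep} is holomorphic. The Duality Theorem does not depend on that step.
\end{examp}

\section{Partial list of symbols}

\noindent
-- $H$, $H_0$, $L$, $(\tau,W)$, $(\sigma,Z)$, $\pi$, $R_X$: Section 1.\\
-- $\zeta$, $\cD$, $V_\tau$, $V_\sigma$, $\bH$, $c_\tau$, $f^c$, $r_0$, $\cP^n$: Section~\ref{sub:model}.\\
-- $\cL$, $Q$, $N_j$, $\mu$, $K_T$, $D$, $P_2$: Section~\ref{sec:duality}.

\end{document}
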